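\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{Finite surgeries on knots of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\slk}{sl}

\begin{document}

\begin{abstract}
We show that a hyperbolic knot of genus at most $5$ with a nontrivial finite surgery is the $(-2,3,7)$ pretzel knot or its mirror. Schmalian and Sivek proved this for cyclic surgeries. Our main tool works in every genus $g$. It says that a hyperbolic knot with a lens space surgery of slope $r$ is a closed $3$-braid whenever its Alexander polynomial has a $t^{g-2}$ or $t^{g-3}$ term, or $3r>8g+28$, and it extends to many Seifert fibered L-space surgeries. The Berge conjecture follows for these knots. The braid axis is found by stretching a ruling of a closed symplectic $4$-manifold along a Reeb flow that models the monodromy.
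\end{abstract}

\maketitle

\section{Introduction}

A Dehn surgery on a knot $K\subset S^3$ is \emph{finite} if the resulting manifold has finite fundamental group. Such surgeries are understood for torus knots \cite{moser} and satellite knots \cite{bh,bz}. For the remaining knots there is an expected answer, whose first half is the Berge conjecture.

\begin{conjecture}[\cite{berge,prism}]\label{conj:finite}
A hyperbolic knot with a lens space surgery is doubly primitive. A hyperbolic knot with any nontrivial finite surgery is doubly primitive or primitive/Seifert.
\end{conjecture}

Much is known about the manifolds and the Alexander polynomials that can occur \cite{greene-lens,gu,li-ni,doig,ni-zhang,prism}, but far less about the knots. Baker \cite{baker} proved the Berge conjecture for knots of genus $g$ and slopes at least $4g-1$, and Li, Moriah, and Pinsky \cite{lmp} proved it for knots of tunnel number one. Recently Schmalian and Sivek \cite[Theorem~1.2]{ss} showed that a hyperbolic knot of genus at most $5$ with a positive lens space surgery is the pretzel knot $P(-2,3,7)$. We remove the assumption that the surgery is cyclic.

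\begin{theorem}\label{thm:main}
If a hyperbolic knot $K$ of genus at most $5$ has a finite surgery of positive slope, then $K=P(-2,3,7)$.
\end{theorem}

The finite slopes of this knot are $17$, $18$, and $19$ \cite{bh,mattman}. Guo \cite{guo} and Schmalian--Sivek \cite{ss} independently proved the Bleiler--Litherland conjecture, that lens space surgeries on hyperbolic knots have order at least $18$. Theorem~\ref{thm:main} gives the sharp bound for all finite surgeries, and a new characterizing slope.

\begin{corollary}\label{cor:order}
If $Y$ is a nontrivial finite surgery on a hyperbolic knot in $S^3$, then $|H_1(Y)|\geq 17$.
\end{corollary}

\begin{corollary}\label{cor:17}
If there is an orientation-preserving homeomorphism $S^3_{17}(K)\cong S^3_{17}(P(-2,3,7))$, then $K=P(-2,3,7)$.
\end{corollary}

These results come from a theorem with no bound on the genus. Write $T(3,q;2,j)$ for the twisted torus knot obtained by closing the $3$-braid $(\sigma_1\sigma_2)^q\sigma_1^{2j}$, where $q>0$ is prime to $3$ and $j\geq0$. A \emph{small Seifert space} $M(e_0;r_1,r_2,r_3)$ is the result of $e_0$-surgery on an unknot and $-1/r_i$-surgery on three of its meridians, where $e_0\in\Z$ and $0<r_i<1$. Reversing the orientation replaces $e_0$ by $-3-e_0$.

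\begin{theorem}\label{thm:general}
Let $K$ be a hyperbolic knot of genus $g$, and let $r\geq\max(2g,10)$ be an integer. Suppose that $Y=S^3_r(K)$ is a lens space or a small Seifert L-space, and that one of the following holds.
\begin{enumerate}
\item $Y$ is a lens space or $e_0(Y)\geq-1$, and the coefficient of $t^{g-2}$ or of $t^{g-3}$ in $\Delta_K(t)$ is nonzero.
\item $Y$ is a lens space or $e_0(Y)\neq-2$, and $3r>8g+28$.
\end{enumerate}
Then $K$ is a twisted torus knot $T(3,q;2,j)$.
\end{theorem}

\begin{corollary}\label{cor:berge}
Let $K$ be a knot of genus $g$ with a lens space surgery of integral slope $r>0$. If $\Delta_K(t)$ has a $t^{g-2}$ or $t^{g-3}$ term, or if $3r>8g+28$, then $K$ is a Berge knot.
\end{corollary}

In particular, the leading term of Baker's threshold drops from $4g$ to $\frac83g$.

\subsection*{Outline of the proof}

We begin by deducing the main theorem from Theorem~\ref{thm:general} and results recalled in Section~\ref{sec:background}.

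\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=S^3_r(K)$ be the finite surgery. Schmalian and Sivek prove the theorem when $Y$ is a lens space and when $r>4g-3$ \cite[Theorems~1.2 and~1.6]{ss}. In the remaining case $r\leq 17$, so Theorem~\ref{thm:tables} says that $Y$ is icosahedral, that $(r,g)$ is $(13,4)$ or $(17,5)$, and that $\Delta_K(t)$ has a $t^{g-3}$ term.

Suppose that $e_0(Y)\leq-2$. Then $Y$ bounds a sharp negative definite plumbing, and Greene's changemaker theorem \cite{greene-cabling} provides nonnegative integers $p_i$, one of which equals $1$, with $\sum p_i^2=r$ and $\sum p_i(p_i-1)=2g$. The entries larger than $1$ are $(3,2)$ or $(2,2,2,2)$ if $g=4$, and $(3,2,2)$ or $(2,2,2,2,2)$ if $g=5$. This gives $r\geq14$ and $r\geq18$ respectively, a contradiction.

Thus $e_0(Y)\geq-1$, and $K$ is a twisted torus knot by Theorem~\ref{thm:general}(1). By Lemma~\ref{lem:twisted} it is $P(-2,3,7)$.
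\end{proof}

To prove Theorem~\ref{thm:general}, we build a contact form $\lambda$ on $S^3$ whose Reeb flow models the suspension of the pseudo-Anosov monodromy of $K$, with action close to period. The trace of the surgery is a symplectic cap for a tight contact structure on $-Y$. Gluing it to a Stein filling gives a closed symplectic manifold containing a surface $C$ of genus $g$ and square $r$. Each hypothesis of Theorem~\ref{thm:general} produces a ruling by spheres that meet $C$ at most three times.

We then stretch the neck along $(S^3,\lambda)$. The monodromy has no fixed points, so the spheres break along just one orbit at a time, and a count of prongs shows that they limit to holomorphic planes meeting $K$ three times. If these planes form an open book, then $K$ is a closed $3$-braid. If they do not, then $K$ has an essential Conway sphere, which is impossible for an L-space knot.

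\begin{remark}
The combination of degeneracy slopes with the absence of fixed points comes from \cite{ss,guo}. Our Reeb flow is modeled on \cite{chl,cc}, and the concave handle is Gay's \cite{gay}. Similar closed manifolds are used by Golla--Starkston \cite{gs} and Etnyre--Golla \cite{eg}. Producing planes by stretching a ruling is the method of Hofer, Wysocki, and Zehnder \cite{hwz03}. Lemma~\ref{lem:sharp} uses sharp $4$-manifolds in the manner of Greene \cite{greene-cabling}, and Lemma~\ref{lem:numerical} is a variant of an inequality of Hartshorne \cite{hartshorne}.
\end{remark}

\begin{remark}
We do not prove Conjecture~\ref{conj:finite}, and our argument does not settle genus $6$. There one must consider knots with the Alexander polynomial of $T_{4,5}$ or of the $(2,9)$-cable of the trefoil, for which the ruling meets $C$ four times. Two orbits of period $2$ can then appear together in the limit, and we do not know how to exclude this.
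\end{remark}

\subsection*{Organization}

Section~\ref{sec:background} collects the results that we quote. We construct the contact form in Section~\ref{sec:reeb} and the closed manifold in Section~\ref{sec:closed}. Section~\ref{sec:planes} finds the braid axis and completes the proofs.

\section{Background on L-space knots and their surgeries}\label{sec:background}

An \emph{L-space knot} is a knot with a positive surgery that is a Heegaard Floer L-space. Manifolds with finite fundamental group are L-spaces \cite{os-lens}.

\begin{theorem}\label{thm:lspace}
Let $K$ be a hyperbolic L-space knot of genus $g$.
\begin{enumerate}
\item $K$ is fibered \cite{ghiggini,ni}, and its open book supports the tight contact structure on $S^3$ \cite{hedden-pos}.
\item The nonzero coefficients of $\Delta_K(t)$ are $\pm1$ and alternate, beginning with $t^g-t^{g-1}$ \cite{os-lens,hw}.
\item The pseudo-Anosov representative $\phi$ of the monodromy has no interior fixed points \cite{ni-fixed,ghiggini-spano}.
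\item If the invariant foliations of $\phi$ have $a_0$ boundary prongs, then the degeneracy slope is $a_0/1$ \cite[Lemma~3.4]{ss}.
\item $K$ has no essential Conway sphere \cite{lmz}.
\end{enumerate}
\end{theorem}

Let $s_1,\dots,s_k$ be the interior singular orbits of $\phi$, where $s_i$ has period $n_i$ and $a_i\geq3$ prongs. The Euler--Poincar\'e formula reads
\begin{equation}\label{eq:ep}
\sum_{i=1}^k n_i(a_i-2)=4g-2-a_0.
\end{equation}

\begin{lemma}\label{lem:distance}
If $r$ is a positive integer and $S^3_r(K)$ is a lens space or a small Seifert L-space, then $|r-a_0|\leq1$.
\end{lemma}

\begin{proof}
Otherwise $S^3_r(K)$ has an essential lamination \cite{go}. Lens spaces have none. A small Seifert space with an essential lamination has a horizontal foliation \cite{brittenham}, so it is not an L-space \cite{ls}.
\end{proof}

\begin{theorem}[Lee--Vafaee \cite{lv}]\label{thm:lv}
An L-space knot that is a closed $3$-braid is a twisted torus knot $T(3,q;2,j)$.
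\end{theorem}

\begin{lemma}\label{lem:twisted}
If $T(3,q;2,j)$ is hyperbolic of genus at most $5$, then it is $P(-2,3,7)$.
\end{lemma}

\begin{proof}
We have $j\geq1$, since otherwise this is a torus knot. If $q\equiv1\pmod3$ then $T(3,q;2,j)=T(3,q+1;2,j-1)$ (see \cite[\S4]{km}), so we may assume that $q\equiv2\pmod3$, still with $j\geq1$. The case $q=2$ gives $T_{2,2j+3}$. The genus is $q+j-1$, so only $T(3,5;2,1)=P(-2,3,7)$ remains.
\end{proof}

A negative definite $4$-manifold $W$ is \emph{sharp} if every spin$^c$ structure $\mathfrak t$ on $\partial W$ has an extension $\mathfrak s$ with $c_1(\mathfrak s)^2+b_2(W)=4d(\partial W,\mathfrak t)$. Negative definite plumbings with at most one bad vertex are sharp \cite{os-plumbed}. Stein fillings of L-spaces are negative definite \cite{os-genus} and have $b_1=0$.

\begin{theorem}[\cite{honda,wu,gls,ghiggini-tight}]\label{thm:fill}
Let $Z$ be a lens space, or a small Seifert L-space with $e_0(Z)\neq-1$. Every tight contact structure on $Z$ is Stein fillable. If $Z$ is a lens space or $e_0(Z)\leq-2$, then the filling can be taken to be the usual linear or star-shaped plumbing, and so it is sharp.
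\end{theorem}

Finally we need the first few entries of the known lists of non-cyclic finite surgeries. These lists are due to Gu \cite{gu} for integral surgeries of tetrahedral, octahedral, and icosahedral type, to Li--Ni \cite{li-ni} for half-integral surgeries, and to Doig \cite{doig} and Ni--Zhang \cite{ni-zhang} for prism manifolds. No other denominators occur for hyperbolic knots \cite{bz}.

\begin{theorem}\label{thm:tables}
Let $K$ be a knot of genus $g$ with a non-cyclic finite surgery of slope $r$, where $0<r\leq17$. If $K$ is hyperbolic, then $g\leq5$, and either $r>4g-3$ or the surgery is icosahedral and $(r,\Delta_K)$ is one of
\[ (13,\Delta_{T_{3,5}}),\qquad (17,\Delta_{P(-2,3,7)}). \]
For any $K$, if $r=17$ then $\Delta_K$ is $\Delta_{T_{3,5}}$ or $\Delta_{P(-2,3,7)}$.
\end{theorem}

\section{Monodromies as Reeb flows}\label{sec:reeb}

From now on $K$ is a hyperbolic L-space knot with $a_0\geq5$. We regard regular points of $\phi$ as having two prongs, and we call a periodic orbit \emph{rotated} if its first return map permutes the prongs nontrivially.

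We first smooth $\phi$, as in \cite{cc}. Near a singular point with $a$ prongs, or near the puncture with $a=a_0$, choose a coordinate $z$ such that $z^{a/2}$ is a flat coordinate. In these charts $\phi$ is a rotation by a multiple of $2\pi/a$, composed with the time-one Hamiltonian flow of a multiple of $H=\operatorname{Im}z^a$. We make the following changes inside very small disks.
\begin{itemize}
\item At an interior singular point, replace the flat area form by a smooth, positive, rotationally invariant one.
\item If that point is unrotated, also replace $H$ near $0$ by $\operatorname{Im}(z^a-\delta z)$ for small $\delta$. The critical points of $H$ are then $a-1$ nondegenerate saddles.
\item At the puncture, multiply $H$ by a radial cutoff that vanishes near $0$, and delete a still smaller disk.
\end{itemize}
The result is an area-preserving diffeomorphism of a compact surface that is a rigid rotation near the boundary. We continue to write $s_i$ for the orbit of $z=0$ in the rotated case, and for the orbit of one of the saddles in the unrotated case.

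If the disks are small enough, then an orbit of period at most $3$ that meets them stays in the charts. At the puncture and at a rotated singular orbit, the Hamiltonian flow preserves each ray of $\{\operatorname{Im}z^a=0\}$ and each sector between these rays, while the rotation moves them. The rotation has order $a_0\geq5$ at the puncture, and each $n_i$ is at least $2$ by Theorem~\ref{thm:lspace}(3). So there is no such orbit at the puncture, and at a rotated $s_i$ the only candidate is $s_i$ itself. At an unrotated $s_i$ the only candidates are the saddles, because $H$ has no local extrema.

Let $M$ be the mapping torus, which is the exterior of $K$, and let $t:M\to\R/\Z$ be the fibration. The area form induces a closed $2$-form on $M$ whose kernel is tangent to the suspension flow. Since $H^2(M;\R)=0$, this form has a primitive $\eta$. For small $\varepsilon>0$,
\[ \lambda=dt+\varepsilon\eta \]
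is a contact form whose Reeb flow is a reparametrization of the suspension. An orbit $x$ of period $\per(x)=\lk(x,K)$ has action $(1+O(\varepsilon))\per(x)$.

Near $\partial M$, let $\ell\in\R/\Z$ be a longitudinal coordinate that is constant on meridians. We can choose $\eta$ so that
\[ \lambda=f\,d\ell+h\,dt \]
there, with $f>0$ and $h$ functions of the collar coordinate. The curve $(f,h)$ lies near $(0,1)$, and $-df/dh$ is the slope of the flow, which is $a_0$. Extend it to a curve $\Gamma$ along which $f$ increases and $-df/dh$ quickly decreases to $9/2$, and then continue in a straight line until $h=0$. This extends $\lambda$ over a solid torus whose core $K$ is a Reeb orbit. Every closed orbit in this solid torus has action greater than $4$. The form $\lambda$ is adapted to the open book of $K$, so $\xi=\ker\lambda$ is the standard contact structure and $K$ has self-linking number $\slk(K)=2g-1$.

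Call a closed Reeb orbit \emph{short} if its action is less than $7/2$. We have shown that every short orbit $x$ is simple and nondegenerate, has $\per(x)\in\{2,3\}$, and comes from a periodic orbit of $\phi$. A rotated orbit of $\phi$ gives rise to at most one short orbit. Any two short orbits, equal or not, have total action greater than $7/2$.

Fix a global trivialization $\tau$ of $\xi$. For a short orbit $x$, let $a(x)$ be the number of prongs of the underlying orbit of $\phi$. Let $\rho(x)\in\frac1{a(x)}\Z$ be the number of turns that these prongs make relative to $\tau$ along $x$. If $\rho(x)\in\Z$, then $x$ is positive hyperbolic and has Conley--Zehnder index $\CZ(x)=2\rho(x)$. Otherwise $x$ is rotated, and $\CZ(x)=2\lfloor\rho(x)\rfloor+1$. Hence the integer $w(x)=a(x)(\rho(x)-1)$ satisfies
\begin{equation}\label{eq:w}
w(x)\leq-1,\quad w(x)=0,\quad w(x)\geq1\qquad\text{when}\quad\CZ(x)=1,\ 2,\ 3\quad\text{respectively}.
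\end{equation}
Let $I(x)$ be the set of $i$ such that $x$ does not come from the $i$th singular orbit.

\begin{lemma}\label{lem:prongs}
If $x$ is a short orbit with $\slk(x)=-1$, then
\[ \per(x)=2+w(x)+\sum_{i\in I(x)}(a_i-2)\lk(x,s_i). \]
\end{lemma}

\begin{proof}
Away from small neighborhoods of $K$ and the $s_i$, the stable foliation defines a line field in $\xi$. Let $\nu(y)$ be the number of half-turns it makes relative to $\tau$ along a loop $y$. This depends only on the homology class of $y$, and it equals $2-a_i$ on a meridian of $s_i$. Thus
\[ \nu(y)=\nu_0\lk(y,K)-\sum_i(a_i-2)\lk(y,s_i) \]
for some integer $\nu_0$. On the degeneracy curve around $K$ the line field is radial, so $\nu=2(a_0-\slk(K))$ there. By \eqref{eq:ep} this says that $2(a_0-2g+1)=\nu_0a_0-(4g-2-a_0)$, and so $\nu_0=1$.

Now let $y$ be a closed curve near $x$ that follows a stable prong, running $q$ times along $x$. Then $\nu(y)=2q\rho(x)$ and $\lk(y,x)=q(\rho(x)+\slk(x))$. Dividing by $q$, we get
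\[ 2\rho(x)=\per(x)-(a(x)-2)(\rho(x)-1)-\sum_{i\in I(x)}(a_i-2)\lk(x,s_i), \]
which rearranges to the claim.
\end{proof}

\begin{lemma}\label{lem:conway}
Let $Q\subset S^3$ be a sphere that meets $K$ transversely in four points. Then some component of $S^3\setminus Q$ contains no short orbit of period $3$.
\end{lemma}

\begin{proof}
The degeneracy slope has distance one from the meridian. The pseudo-Anosov suspension flow therefore lifts to a pseudo-Anosov flow on the branched double cover of $K$, in which the branch locus is a regular orbit \cite{fried}. Closed orbits of such a flow are not null-homotopic, since they are essential in leaves of an essential lamination \cite{go}. A short orbit $x$ of period $3$ is isotopic in $M$ to an orbit of the suspension. Its preimage $\tilde x$ is connected, since $3$ is odd, and so $\tilde x$ is not null-homotopic.

By Theorem~\ref{thm:lspace}(5), the punctured sphere $Q$ compresses on some side $B_1$, splitting $B_1$ into two one-string tangles. If both are trivial, then $B_1$ lifts to a solid torus on whose first homology the covering involution acts by $-1$. For $x\subset B_1$ as above, the involution preserves the oriented curve $\tilde x$. This would make $\tilde x$ null-homotopic, so $B_1$ contains no such orbit.

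If instead one of the two tangles is knotted, then its complement is a trivial one-string tangle, because $K$ is prime. This complement lifts to a ball and contains the other side of $Q$, so that side contains no such orbit.
\end{proof}

\section{Closed symplectic manifolds from surgeries}\label{sec:closed}

Let $B\subset\R^4$ be a star-shaped domain with boundary $(S^3,\lambda)$, and set $c=11/10$.

\begin{proposition}\label{prop:closed}
Let $r\geq\max(2g,5)$ be an integer such that $Y=S^3_r(K)$ is an L-space. There is a tight contact structure on $-Y$ with the following property. For every Stein filling $W$ of it, the union $X$ of $W$ with the trace of the surgery has a symplectic form $\omega$ such that:
\begin{enumerate}
\item $B$ embeds symplectically in $X$, and $b_1(X)=0$ and $b^+(X)=1$;
\item the trace contains a closed symplectic surface $C$ of genus $g$ that generates its second homology, with $C\cdot C=r$;
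\item $[\omega]$ is Poincar\'e dual to $c[C]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $B\setminus\{0\}$ with $(-\infty,0]\times S^3$, with symplectic form $d(e^v\lambda)$. The part lying over the solid torus around $K$ is toric, with moment map $(e^vf,e^vh)$. The boundary of $B$ maps to $\Gamma$, and the cylinder over $K$ maps to the $f$-axis.

Let $L$ be the line $f+rh=cr$, which passes through $(0,c)$ and $(cr,0)$. The curve $\Gamma$ lies below $L$. Choose a curve $\Gamma'$ that follows $\Gamma$ near its initial point, quickly becomes horizontal, and ends on $L$. Enlarge $B$ by the toric piece over the region bounded by $\Gamma$, the $f$-axis, $L$, and $\Gamma'$. The corner at $(cr,0)$ is smooth. The circles generated by $\partial_\ell+r\partial_t$ collapse over $L$, so the enlarged manifold is the trace of $r$-surgery on $K$.

Near the new boundary, consider the primitive
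\[ \Lambda=e^v\lambda-c\,dt \]
of the symplectic form. In moment coordinates it is $f\,d\ell+(h-c)\,dt$, and it is smooth over $L$ because $(0,c)\in L$. On $M$ it equals $-(c-1)\,dt+\varepsilon\eta$, which is a negative contact form for small $\varepsilon$. It is also a negative contact form over $\Gamma'$, where $fh'+(c-h)f'>0$. So the trace has concave boundary, and $\xi'=\ker\Lambda$ is a positive contact structure on $-Y$.

The form $d\Lambda$ is positive on the pages $\{t=\text{const}\}$, and $\Lambda$ is positive on their boundary. Thus $\xi'$ is supported by the rational open book whose binding is the dual knot $K'$. Since $r\geq2g$, the knot Floer homology of $K'$ has the same rank as $\widehat{HF}(Y)$ \cite{hedden-berge,rasmussen}. Hedden and Plamenevskaya \cite[Theorem~1]{hp} identify the contact invariant of $\xi'$ with the image in $\widehat{HF}(Y)$ of the generator of the lowest filtration level. By the equality of ranks this image is nonzero, so $\xi'$ is tight.

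Now glue in $W$, after rescaling it and adding a collar. This gives (1), since $W$ is negative definite and has $b_1=0$. To build $C$, start with the page $t=0$ of $\{-1\}\times M$. Continue it by the set $\{t=0\}$ over a path along which $f$ increases, which joins the $f$-axis flatly and then follows it to $(cr,0)$. This surface satisfies (2) and has area $cr$. Finally, $H_2(X;\R)$ is the orthogonal sum of $\R[C]$ and $H_2(W;\R)$, and $\omega$ is exact on $W$, which gives (3).
\end{proof}

Write $c_1=c_1(X,\omega)$. By adjunction,
\[ \kappa:=c_1\cdot C=r+2-2g>0. \]
A \emph{ruling sphere} is an embedded symplectic sphere $F\subset X$ with $F\cdot F=0$. The next two lemmas correspond to the two hypotheses of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:sharp}
Suppose that $W$ is sharp, that $r\geq10$, and that $\Delta_K(t)$ has a $t^{g-2}$ or $t^{g-3}$ term. Then there is a ruling sphere $F$ with $C\cdot F\leq3$.
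\end{lemma}

\begin{proof}
Write $\Delta_K(t)=\sum\alpha_jt^j$ and $V_i=\sum_{j\geq1}j\alpha_{i+j}$, and set $i=g-4$. Theorem~\ref{thm:lspace}(2) and the hypothesis give
\[ V_i=1+2\alpha_{g-2}+\alpha_{g-3}\geq2. \]
Take the spin$^c$ structure on the trace whose Chern class evaluates to $r-2i$ on $C$. Since $|i|\leq r/2$, its restriction to $Y$ has $d$-invariant
\[ \frac{(r-2i)^2-r}{4r}-2V_i \]
\cite{os-graded}. Extend it sharply over $W$, and write the Chern class of the result as $c_1+2A$. Then
\[ (c_1+2A)^2=1-b_2(W)+8V_i,\qquad c_1^2=9-b_2(W). \]
It follows that
\[ A\cdot A+c_1\cdot A=2V_i-2\geq2,\qquad C\cdot A=\tfrac12(r-2i-\kappa)=3. \]

By the wall-crossing formula \cite{li-liu}, one of $A$ and $-c_1-A$ has nonzero Seiberg--Witten invariant in Taubes's chamber. The second class has negative area, so Taubes's theorem \cite{taubes} shows that $A$ is represented by a $J$-holomorphic curve through any given point. Take $J$ and the point to be generic, and let $F$ be an irreducible component through the point. Then $F\cdot F+c_1\cdot F\geq2$, and $F\cdot F\geq0$ by adjunction.

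Every component has positive area, so $C\cdot F\leq3$ by Proposition~\ref{prop:closed}(3). Since $b^+=1$, we have $r(F\cdot F)\leq(C\cdot F)^2\leq9$. Thus $F\cdot F=0$ and $c_1\cdot F\geq2$, and adjunction shows that $F$ is an embedded sphere.
\end{proof}

\begin{lemma}\label{lem:numerical}
If $3r>8g+28$, then there is a ruling sphere $F$ with $C\cdot F\leq3$.
\end{lemma}

\begin{proof}
The hypothesis is equivalent to $r-4\kappa<-36$. Since $c_1\cdot[\omega]>0$ and $b_1(X)=0$, Liu's theorem \cite{liu} says that $X$ is rational. If $X=S^2\times S^2$ and $C$ has bidegree $(p,q)$, then $r-4\kappa=2(p-4)(q-4)-32$. So $\min(p,q)\leq3$, and one of the two rulings works.

Otherwise we can put $[\omega]$ in reduced form \cite{kk}. That is, there is a basis consisting of a line class $E_0$ and disjoint exceptional classes $E_1,E_2,\dots$ in which
\[ C=m_0E_0-\sum_{i\geq1}m_iE_i,\qquad m_1\geq m_2\geq\dots\geq0,\qquad m_0\geq m_1+m_2+m_3. \]
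Here we pad the sequence with zeros if necessary. We have $\kappa=3m_0-\sum_{i\geq1}m_i$ and
\[ r-4\kappa=m_0(m_0-12)-\sum_{i\geq1}m_i(m_i-4). \]
Suppose that $n=m_0-m_1\geq4$. We show that $r-4\kappa\geq-36$, considering three cases.

If $m_3\geq4$, then $m_0-3m_3\geq(m_1-m_3)+(m_2-m_3)$ gives
\[ r-4\kappa\geq r-m_3\kappa\geq m_0(m_0-3m_3)-m_1(m_1-m_3)-m_2(m_2-m_3)\geq0. \]
If $m_3\leq3$ and $m_2\geq4$, put $e=m_0-m_1-m_2\geq0$. Dropping the terms with $i\geq3$, we get
\[ r-4\kappa\geq2(m_1-4)(m_2-4)-32+e(2m_1+2m_2+e-12)\geq-32. \]
If $m_2\leq3$, then dropping the terms with $i\geq2$ gives
\[ r-4\kappa\geq n(n-12)+(2n-8)m_1\geq-36. \]

Therefore $n\leq3$. We cannot have $X=\CP^2$, since then $r=n^2\leq9$. So we may take $F$ in the class $E_0-E_1$.
\end{proof}

\section{Holomorphic planes and braid axes}\label{sec:planes}

Most of this section is devoted to the following.

\begin{proposition}\label{prop:braid}
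Suppose that $B$ embeds symplectically in a closed symplectic $4$-manifold $(X,\omega)$ that has a ruling sphere $F$ with $\omega(F)\leq3c$. Then $K$ is a closed $3$-braid.
\end{proposition}

Fix a generic cylindrical almost complex structure on $\R\times S^3$ compatible with $\lambda$. Extend it generically over the completions $\hat B$ and $\hat X_+$ of the two sides of $\partial B$. Every punctured curve below will be asymptotic to short orbits. These are nondegenerate, so the compactness theorem of \cite{behwz} applies. They are also simple, so planes and cylinders asymptotic to them are somewhere injective. We use the following standard facts \cite{hwz95,hwz99,siefring}.

\begin{enumerate}
\item[(H1)] A plane asymptotic to $x$, in $\R\times S^3$ or $\hat B$, has index $\CZ(x)-1$. A cylinder with positive end $x$ and negative end $x'$ has index $\CZ(x)-\CZ(x')$. Nontrivial curves have index at least $1$ in $\R\times S^3$, and at least $0$ in $\hat B$ and $\hat X_+$.
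\item[(H2)] Such a plane has $\slk(x)\geq-1$, and such a cylinder has $\slk(x)\geq\slk(x')$. Equality holds exactly when the curve is embedded.
\item[(H3)] Work in $\R\times S^3$, and let $z$ be a closed orbit other than $x$ and $x'$. The plane meets $\R\times z$ in $\lk(x,z)$ points, and the cylinder meets it in $\lk(x,z)-\lk(x',z)$ points. Planes asymptotic to $x$ and $z$ meet in $\lk(x,z)$ points. All of these intersections are positive.
\item[(H4)] Suppose that $\slk(x)=-1$ and $\CZ(x)\in\{2,3\}$. Planes in $\R\times S^3$ asymptotic to $x$ project to embedded open disks in $S^3\setminus x$ transverse to the flow, and two such disks are equal or disjoint. If $\CZ(x)=2$, then distinct disks approach $x$ from opposite directions. If $\CZ(x)=3$, then the disks form a $1$-manifold, and a compact component of it is an open book with binding $x$.
\end{enumerate}

\begin{lemma}\label{lem:cylinder}
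Suppose that there is a nontrivial cylinder $V$ from $x$ to $x'$, where both are short orbits with $\slk=-1$, and where $\CZ(x)\in\{2,3\}$ and $\CZ(x')\in\{1,2\}$. Then $\lk(x,x')=0$. If $\CZ(x')=1$, then
\[ \per(x)-\per(x')\geq w(x)-w(x'). \]
\end{lemma}

\begin{proof}
The positive end of $V$ winds at most $\lfloor\CZ(x)/2\rfloor=1$ times around $x$ relative to $\tau$ \cite{hwz95}. Since $\slk(x)=-1$, its cross-section has linking number at most $0$ with $x$. Positivity of intersections with $\R\times x$ then gives $\lk(x,x')\leq0$. Similarly the negative end winds at least $\lceil\CZ(x')/2\rceil=1$ times around $x'$, and intersecting with $\R\times x'$ gives $\lk(x,x')\geq0$.

If $\CZ(x')=1$ then $x'$ is rotated, so $x$ and $x'$ come from different orbits of $\phi$. Compare the sums in Lemma~\ref{lem:prongs} for $x$ and $x'$. An index $i\in I(x)\cap I(x')$ has $\lk(x,s_i)\geq\lk(x',s_i)$ by (H3). An index in only one of the two sets contributes a multiple of $\lk(x,x')=0$. So the sum for $x$ is at least the sum for $x'$.
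\end{proof}

Let $J_N$ be the almost complex structure on $X$ with a neck $[-N,N]\times S^3$ inserted along $\partial B$. For generic choices, the $J_N$-holomorphic spheres in the class of $F$ are embedded and pairwise disjoint, and they cover $X$ apart from finitely many nodal curves \cite{mcduff}. Call $y\in S^3$ \emph{generic} if $(0,y)$ lies on one of these spheres for every positive integer $N$, and if $y$ is not in the projection of any plane or cylinder in $\R\times S^3$ with short ends and index at most $1$. Almost every point is generic.

\begin{lemma}\label{lem:limit}
Let $y$ be generic, and take any subsequence of the spheres through $(0,y)$ that converges to a building. The part of this building below $\hat X_+$ is a single plane in $\R\times S^3$ through $(0,y)$. Its asymptotic orbit $\gamma$ satisfies
\[ \CZ(\gamma)=3,\qquad\slk(\gamma)=-1,\qquad\per(\gamma)=3,\qquad\lk(\gamma,s_i)=0\ \text{ for }i\in I(\gamma). \]
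\end{lemma}

\begin{proof}
The orbits between two consecutive levels have total action at most $\omega(F)<7/2$, so there is exactly one, and it is short. Every component below $\hat X_+$ has a positive end. These components therefore form a chain of cylinders ending in a plane, and the plane lies in $\R\times S^3$ or $\hat B$. They are somewhere injective limits of embedded curves, so they are embedded. By (H2), all of the orbits have $\slk=-1$.

The top level consists of one punctured component, whose index is nonnegative, and possibly some closed spheres, on which $c_1$ is positive. The class $F$ has index $2$, so the chain has total index at most $2$. Its component through $(0,y)$ has index at least $2$, because $y$ is generic. By (H1), there are two possibilities:
\begin{itemize}
\item the chain is a single plane in $\R\times S^3$, asymptotic to an orbit $\gamma$ with $\CZ(\gamma)=3$; or
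\item it is a cylinder from $\gamma$ to $x'$ followed by a plane in $\hat B$, with $\CZ(\gamma)=3$ and $\CZ(x')=1$.
\end{itemize}
In the second case, Lemma~\ref{lem:cylinder} and \eqref{eq:w} give $\per(\gamma)-\per(x')\geq2$, which is impossible for short orbits. In the first case $w(\gamma)\geq1$, and $\lk(\gamma,s_i)\geq0$ for $i\in I(\gamma)$ by (H3). Since $\per(\gamma)\leq3$, Lemma~\ref{lem:prongs} forces $\per(\gamma)=3$, and it forces these linking numbers to vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:braid}]
Fix a generic point $y$ and a convergent subsequence, and let $u$ and $\gamma$ be the plane and orbit given by Lemma~\ref{lem:limit}. Consider the component of $u$ in the space of planes asymptotic to $\gamma$, modulo translation. If it is compact, then by (H4) it is an open book with disk pages transverse to the Reeb flow. The orbit $K$ is then a closed braid with axis $\gamma$, and it has $\lk(\gamma,K)=3$ strands. We assume that the component is not compact and derive a contradiction.

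\smallskip
\emph{Step 1: an orbit of period two.}
A divergent sequence of planes has a subsequence converging to a broken chain of total index $2$. By (H1), this chain consists of a cylinder $V$ from $\gamma$ to a short orbit $\beta$ with $\CZ(\beta)=2$, and a plane $P$ asymptotic to $\beta$. By (H2) we have $\slk(\beta)=-1$, so Lemma~\ref{lem:cylinder} gives $\lk(\gamma,\beta)=0$. Applying (H3) to $P$ and $V$ shows that
\begin{equation}\label{eq:squeeze}
0\leq\lk(\beta,z)\leq\lk(\gamma,z)
\end{equation}
for every closed orbit $z\neq\beta,\gamma$. Let $i\in I(\beta)$. If $i\in I(\gamma)$, then $\lk(\beta,s_i)=0$ by \eqref{eq:squeeze} and Lemma~\ref{lem:limit}. Otherwise $s_i=\gamma$, since $\gamma$ is rotated, and again $\lk(\beta,s_i)=0$. Lemma~\ref{lem:prongs} now gives $\per(\beta)=2$.

\smallskip
\emph{Step 2: a Conway sphere.}
The planes in $\hat B$ asymptotic to $\beta$ form a $1$-manifold. A divergent sequence in it limits either to a plane in $\R\times S^3$, or to a cylinder from $\beta$ to some $x'$ with $\CZ(x')=1$, followed by a plane in $\hat B$. In the second case (H2) gives $\slk(x')=-1$. Lemma~\ref{lem:cylinder} and \eqref{eq:w} then give $\per(x')\leq\per(\beta)-1=1$, which is impossible.

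Up to translation there are finitely many planes in $\R\times S^3$ asymptotic to $\beta$. Each one accounts for exactly one end of this $1$-manifold, consisting of its translates in the cylindrical end of $\hat B$. Their number is therefore even, and so there is a second plane $P'$. By (H4), the projections of $P$ and $P'$ join along $\beta$ to form an embedded sphere $Q$. Each disk meets $K$ transversely in $\per(\beta)=2$ points, so $Q$ meets $K$ in four points.

\smallskip
\emph{Step 3: orbits on both sides.}
Suppose that a plane in $\R\times S^3$ is asymptotic to a short orbit $z\neq\beta$ with $\lk(z,\beta)=0$. By (H3), the plane and the cylinder $\R\times z$ are both disjoint from $\R\times\beta$ and from all translates of $P$ and $P'$. So $z$ and the projection of the plane lie in a single component of $S^3\setminus Q$. This applies in particular to every plane asymptotic to $\gamma$.

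Choose a generic point $y'$ in the component that does not contain $\gamma$. After passing to a further subsequence, Lemma~\ref{lem:limit} gives a plane $u'$ through $(0,y')$, asymptotic to a short orbit $\gamma'$ of period $3$. We have $\gamma'\neq\gamma$ by the previous paragraph.

The planes $u$ and $u'$ are disjoint. Indeed, an intersection would persist to the approximating spheres, which would then coincide, whereas their limits are different. Thus $\lk(\gamma,\gamma')=0$ by (H3), and $\lk(\beta,\gamma')=0$ by \eqref{eq:squeeze}. It follows that $\gamma'$ lies in the same component of $S^3\setminus Q$ as $y'$. Both components now contain short orbits of period $3$, contradicting Lemma~\ref{lem:conway}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:distance} gives $a_0\geq r-1\geq9$, so Sections~\ref{sec:reeb} and~\ref{sec:closed} apply. In both cases $-Y$ is a lens space or has $e_0\neq-1$. By Theorem~\ref{thm:fill}, the contact structure of Proposition~\ref{prop:closed} has a Stein filling $W$. In case (1) we can take $W$ to be sharp, since $-Y$ is a lens space or has $e_0\leq-2$.

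Lemma~\ref{lem:sharp} or Lemma~\ref{lem:numerical} now provides a ruling sphere $F$ with $\omega(F)=c\,(C\cdot F)\leq3c$. So $K$ is a closed $3$-braid by Proposition~\ref{prop:braid}, and Theorem~\ref{thm:lv} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Suppose that $|H_1(Y)|\leq16$. After mirroring, the slope satisfies $0<r\leq16$. The surgery is not cyclic, by \cite[Corollary~1.4]{ss}, so the knot has genus at most $5$ by Theorem~\ref{thm:tables}. It is then $P(-2,3,7)$ by Theorem~\ref{thm:main}, and this knot has no such finite slope.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:17}]
By Theorem~\ref{thm:tables}, $\Delta_K$ is either $\Delta_{T_{3,5}}$ or $\Delta_{P(-2,3,7)}$. These have $\frac12\Delta''(1)=8$ and $12$ respectively, so the surgery formula for the Casson--Walker invariant \cite{bl} rules out the first. Hence $K$ has genus $5$, and $\Delta_K$ has a root off the unit circle. A non-hyperbolic knot with a finite surgery is a torus knot or a cable of one \cite{bz}, and the Alexander polynomials of these knots have no such root. So $K$ is hyperbolic, and Theorem~\ref{thm:main} applies.
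\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berge}]
The Berge conjecture is known for non-hyperbolic knots (see \cite[\S1.1]{baker}), so let $K$ be hyperbolic. Then $r\geq2g$ by \cite{greene-lens} and $r\geq18$ by \cite{ss,guo}. Theorem~\ref{thm:general} says that $K$ is a twisted torus knot $T(3,q;2,j)$. These are $(1,1)$-knots \cite{vafaee}, so they have tunnel number one. Thus $K$ is doubly primitive \cite{lmp}, and hence a Berge knot \cite{greene-lens}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{baker} K.~Baker, \emph{Small genus knots in lens spaces have small bridge number}, Algebr. Geom. Topol. 6 (2006).
\bibitem{prism} W.~Ballinger, C.~Hsu, W.~Mackey, Y.~Ni, T.~Ochse, F.~Vafaee, \emph{The prism manifold realization problem}, arXiv:1612.04921.
\bibitem{berge} J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, arXiv:1802.09722.
\bibitem{bh} S.~Bleiler, C.~Hodgson, \emph{Spherical space forms and Dehn filling}, Topology 35 (1996).
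\bibitem{behwz} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).
\bibitem{bl} S.~Boyer, D.~Lines, \emph{Surgery formulae for Casson's invariant and extensions to homology lens spaces}, J. Reine Angew. Math. 405 (1990).
\bibitem{bz} S.~Boyer, X.~Zhang, \emph{Finite Dehn surgery on knots}, J. Amer. Math. Soc. 9 (1996).
\bibitem{brittenham} M.~Brittenham, \emph{Essential laminations in Seifert-fibered spaces}, Topology 32 (1993).
\bibitem{chl} V.~Colin, K.~Honda, F.~Laudenbach, \emph{On the flux of pseudo-Anosov homeomorphisms}, Algebr. Geom. Topol. 8 (2008).
\bibitem{cc} A.~Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009).
\bibitem{doig} M.~Doig, \emph{On the number of finite $p/q$-surgeries}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{eg} J.~Etnyre, M.~Golla, \emph{Symplectic hats}, J. Topol. 15 (2022).
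\bibitem{fried} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).
\bibitem{go} D.~Gabai, U.~Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).
\bibitem{gay} D.~Gay, \emph{Symplectic 2-handles and transverse links}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{ghiggini} P.~Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008).
\bibitem{ghiggini-tight} P.~Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. 8 (2008).
\bibitem{gls} P.~Ghiggini, P.~Lisca, A.~Stipsicz, \emph{Classification of tight contact structures on small Seifert 3-manifolds with $e_0\geq0$}, Proc. Amer. Math. Soc. 134 (2006).
\bibitem{ghiggini-spano} P.~Ghiggini, G.~Spano, \emph{Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms}, preprint (2022).
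\bibitem{gs} M.~Golla, L.~Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. 158 (2022).
\bibitem{greene-lens} J.~Greene, \emph{The lens space realization problem}, Ann. of Math. 177 (2013).
\bibitem{greene-cabling} J.~Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).
\bibitem{gu} L.~Gu, \emph{Integral finite surgeries on knots in $S^3$}, preprint (2014).
\bibitem{guo} Q.~Guo, \emph{Lens space surgeries and the Bleiler--Litherland conjecture}, arXiv:2609.31757.
\bibitem{hartshorne} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969).
\bibitem{hedden-pos} M.~Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010).
\bibitem{hedden-berge} M.~Hedden, \emph{On Floer homology and the Berge conjecture on knots admitting lens space surgeries}, Trans. Amer. Math. Soc. 363 (2011).
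\bibitem{hp} M.~Hedden, O.~Plamenevskaya, \emph{Dehn surgery, rational open books and knot Floer homology}, Algebr. Geom. Topol. 13 (2013).
\bibitem{hw} M.~Hedden, L.~Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).
\bibitem{hwz95} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II}, Geom. Funct. Anal. 5 (1995).
\bibitem{hwz99} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Properties of pseudoholomorphic curves in symplectizations III}, in Topics in Nonlinear Analysis, Birkh\"auser (1999).
\bibitem{hwz03} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003).
\bibitem{honda} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
\bibitem{kk} Y.~Karshon, L.~Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. 15 (2017).
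\bibitem{km} S.~Krishna, H.~Morton, \emph{Twist positivity, L-space knots, and concordance}, arXiv:2211.17109.
\bibitem{lv} C.~R.~S.~Lee, F.~Vafaee, \emph{On 3-braids and L-space knots}, Geom. Dedicata 214 (2021).
\bibitem{li-ni} E.~Li, Y.~Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, Ann. Fac. Sci. Toulouse Math. 24 (2015).
\bibitem{lmp} T.~Li, Y.~Moriah, T.~Pinsky, \emph{Tunnel number one knots satisfy the Berge conjecture}, Geom. Topol. 29 (2025).
\bibitem{li-liu} T.-J.~Li, A.~Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995).
\bibitem{lmz} T.~Lidman, A.~Moore, C.~Zibrowius, \emph{L-space knots have no essential Conway spheres}, Geom. Topol. 26 (2022).
\bibitem{ls} P.~Lisca, A.~Stipsicz, \emph{Ozsv\'ath--Szab\'o invariants and tight contact 3-manifolds III}, J. Symplectic Geom. 5 (2007).
\bibitem{liu} A.~Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).
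\bibitem{mattman} T.~Mattman, \emph{Cyclic and finite surgeries on pretzel knots}, J. Knot Theory Ramifications 11 (2002).
\bibitem{mcduff} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem{moser} L.~Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971).
\bibitem{ni} Y.~Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).
\bibitem{ni-fixed} Y.~Ni, \emph{A note on knot Floer homology and fixed points of monodromy}, Peking Math. J. 6 (2023).
\bibitem{ni-zhang} Y.~Ni, X.~Zhang, \emph{Finite Dehn surgeries on knots in $S^3$}, Algebr. Geom. Topol. 18 (2018).
\bibitem{os-graded} P.~Ozsv\'ath, Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem{os-plumbed} P.~Ozsv\'ath, Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003).
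\bibitem{os-genus} P.~Ozsv\'ath, Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).
\bibitem{os-lens} P.~Ozsv\'ath, Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology 44 (2005).
\bibitem{rasmussen} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.
\bibitem{ss} M.~Schmalian, S.~Sivek, \emph{Lens space surgeries on knots of small genus}, arXiv:2609.39260.
\bibitem{siefring} R.~Siefring, \emph{Intersection theory of punctured pseudoholomorphic curves}, Geom. Topol. 15 (2011).
\bibitem{taubes} C.~Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
\bibitem{vafaee} F.~Vafaee, \emph{On the knot Floer homology of twisted torus knots}, arXiv:1311.3711.
\bibitem{wu} H.~Wu, \emph{Tight contact small Seifert spaces with $e_0\neq0,-1,-2$}, arXiv:math/0402167.
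\end{thebibliography}

\end{document}
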